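# A SHORT PROOF OF ADAPTIVE HAUSDORFF RATES FOR DENSITY LEVEL SETS

Claude

*Autonomous unpublished manuscript*

Suppose that the set where a $d$-dimensional density is at least $\gamma$ is to be recovered, in Hausdorff distance, from $n$ independent observations. Singh, Scott and Nowak proposed a histogram estimator whose resolution is chosen without knowing the regularity $\alpha$ of the density near the level $\gamma$. They bounded its risk by a multiple of $s_n^2(n/\log n)^{-1/(d+2\alpha)}$, where $s_n$ is a diverging tuning sequence. This paper gives a short proof of their theorem for the same estimator under the same assumptions. The proof uses Bernstein's inequality and one elementary geometric lemma. It also finds the exact order of the selected resolution and lowers the factor $s_n^2$ to $s_n^{d/(d+2\alpha)}$. The same two tools show that a different estimator adapts with no extra factor, over a larger class of densities.

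**1. Introduction.** Density level sets are used to describe clusters and to detect anomalies. Let $X_1,\ldots,X_n$ be independent draws from a distribution $P$ with Lebesgue density $f$ on $\mathcal X=[0,1]^d$. For a given $\gamma>0$, the target is
$$G=G^*_\gamma=\{x\in\mathcal X:f(x)\ge\gamma\}.$$
Write $\rho(x,S)=\inf_{y\in S}\|x-y\|$, with $\rho(x,\varnothing)=\infty$. The loss is the Hausdorff distance
$$d_\infty(S,T)=\max\Big\{\sup_{x\in S}\rho(x,T),\ \sup_{x\in T}\rho(x,S)\Big\},$$
taken to be $\sqrt d$ if either set is empty.

Tsybakov [10] obtained minimax rates for this loss under shape restrictions and known regularity. Singh, Scott and Nowak [9] allowed general shapes and unknown regularity. Their main result, [9, Theorem 2], concerns a histogram whose resolution minimizes a statistic called the *vernier* plus a penalty. The conference paper [7] and the report [8] are earlier versions of that work. Later, Jiang [5] proved adaptive rates for DBSCAN, assuming a Hölder continuous density with separated components. Rodríguez-Casal and Saavedra-Nieves [6] treated $r$-convex level sets of densities with nonvanishing gradient near the level. These later results concern other estimators and other classes, and we know of no proof of [9, Theorem 2] apart from that of its authors.

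In this paper, we prove that theorem by showing that the penalized vernier is within constant factors of an explicit function of the resolution. Two observations shorten the argument.

First, only one geometric fact is needed: every point is within $O(t)$ of a point at distance at least $2t$ from $\partial G$. Applied to the points of $G$, this bounds the Hausdorff error. Applied to the center of a cell, it bounds the vernier from below. In [9] these are separate arguments. One is a chain of estimates through the symmetric difference and an inner cover, and the other is a proof by contradiction about subcells. Using the fact at the scale of the cell, rather than of its subcells, also makes the lower bound on the vernier match the upper bound.

Second, the penalty need not dominate the sampling error. It only has to be of the right order. We can therefore dispense with the relative VC inequalities, their conversion into empirical bounds, the population vernier and the oracle inequality. Probability enters once, through a union bound for binomial variables.

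From [9] we retain the upper bound on the vernier, the lower bound on the penalty, the comparison with a balanced resolution, and the idea that misclassified points lie near the boundary. All of these are proved below. The only result we quote in the proofs is Bernstein's inequality.

Section 2 gives the assumptions. Section 3 defines the estimators and states the results, the main one being Theorem 2. Section 4 concludes, and the Appendices contain the proofs.

**2. Density assumptions.** The setting is that of [9]. We suppose that $0\le f\le f_{\max}$, $0<\gamma<f_{\max}$ and $0<\alpha<\infty$. For $x\in\mathcal X$, let $B(x,\varepsilon)=\{y\in\mathcal X:\|x-y\|\le\varepsilon\}$. Let $\mathcal I_\varepsilon(G)$ be the union of those balls $B(x,\varepsilon)$ that lie in $G$. Fix positive constants $C_1,C_2,C_3,\delta_1,\delta_2,\varepsilon_o$.

[A] *Local density regularity.*

- [A1] If $|f(x)-\gamma|\le\delta_1$, then $|f(x)-\gamma|\ge C_1\rho(x,\partial G)^\alpha$.
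- [A2] For some $x_0\in\partial G$, we have $|f(x)-\gamma|\le C_2\rho(x,\partial G)^\alpha$ throughout $B(x_0,\delta_2)$.

[B] *Level set regularity.* If $0<\varepsilon\le\varepsilon_o$, then $\mathcal I_\varepsilon(G)$ is nonempty and $\rho(y,\mathcal I_\varepsilon(G))\le C_3\varepsilon$ for every $y\in\partial G$.

DEFINITION 1. The class $\mathcal F_1^*(\alpha)$ consists of the densities for which [A1] and [B] hold. Its subclass $\mathcal F_2^*(\alpha)$ consists of those for which [A2] holds too.

The boundary may be taken relative to $\mathcal X$ or to $\mathbb R^d$; the proofs cover both readings. Throughout, $n\ge2$ and
$$r_n=\Big(\frac{\log n}{n}\Big)^{1/(d+2\alpha)}.$$
For both classes, a minimax lower bound of order $r_n$ is deduced from [10] in [9, Proposition 1]. We use it only as a benchmark.

We also fix a number $b\ge1$, which measures the latitude allowed in choosing resolutions. The notation $U\lesssim V$ means $U\le CV$, where $C$ depends only on $C_1,C_2,C_3,\delta_1,\delta_2,\varepsilon_o,f_{\max},d,\alpha$ and $b$. For $\mathcal F_1^*(\alpha)$, there is no dependence on $C_2$ or $\delta_2$. We write $U\asymp V$ if $U\lesssim V\lesssim U$.

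**3. Level set estimation using histograms.** Let $\mathcal A_j$, $j\ge0$, be the nested partitions of $\mathcal X$ into dyadic cubes, or *cells*, of side $2^{-j}$. For $A\in\mathcal A_j$, put
$$\bar f(A)=2^{jd}P(A),\qquad \widehat f(A)=\frac{2^{jd}}{n}\,\#\{i:X_i\in A\}.$$
The plug-in estimate $\widehat G_j$ is the union of the cells $A\in\mathcal A_j$ with $\widehat f(A)\ge\gamma$.

3.1. *Known local density regularity.* The lemmas needed for the main theorem give [9, Theorem 1] along the way.

THEOREM 1. *If $s_n\ge1$ and $b^{-1}s_nr_n\le2^{-j}\le b\,s_nr_n$, then*
$$\sup_{f\in\mathcal F_1^*(\alpha)}\mathbb E[d_\infty(\widehat G_j,G)]\lesssim s_nr_n.$$

The proof is in Appendix A.

3.2. *Unknown local density regularity.* We now describe the procedure of [9]. Let $s_n\ge1$ be a monotone diverging sequence, and write $j'=\lfloor j+\log_2s_n\rfloor$. The empirical vernier is
$$\widehat{\mathcal V}_{\gamma,j}=\min_{A\in\mathcal A_j}\ \max_{A'\in\mathcal A_{j'},\,A'\subseteq A}|\gamma-\widehat f(A')|.$$
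The penalty, with confidence parameter $1/n$ as in the proof of [9, Theorem 2], is
$$\Psi_k=\sqrt{v_k\max\Big\{\max_{A\in\mathcal A_k}\widehat f(A),\ v_k\Big\}},\qquad v_k=\frac{8\cdot2^{kd}}{n}\log\big(16n\,2^{k(d+1)}\big).$$
Choose an integer $J\ge0$ such that
$$b^{-1}\tau_n\le2^{-J}\le b\,\tau_n,\qquad \tau_n=s_n\Big(\frac{\log n}{n}\Big)^{1/d}.\tag{1}$$
The estimator is $\widehat G=\widehat G_{\widehat j}$, where
$$\widehat j\in\arg\min_{0\le j\le J}\{\widehat{\mathcal V}_{\gamma,j}+\Psi_{j'}\}.\tag{2}$$

THEOREM 2. *Let $h_n=s_n^{d/(d+2\alpha)}r_n$. There are constants $s_*=s_*(C_3,\varepsilon_o,d)$ and $c_1,c_2>0$ such that, whenever $s_n\ge s_*$ and $f\in\mathcal F_2^*(\alpha)$,*
$$c_1h_n\le2^{-\widehat j}\le c_2h_n\tag{3}$$
*with probability at least $1-1/n$. Moreover, there is a constant $C$ such that, for all $n\ge2$,*
$$\sup_{f\in\mathcal F_2^*(\alpha)}\mathbb E[d_\infty(\widehat G,G)]\le Ch_n.\tag{4}$$

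The proof is in Appendix B. Theorem 2 of [9] asserts that $c_1h_n\le2^{-\widehat j}\le c_2s_nh_n$ with probability at least $1-2/n$, and that the risk is at most $Cs_n^2r_n$. Both assertions follow from (3) and (4), since $s_n\ge1$.

The constants $c_1,c_2$ depend only on the parameters listed in Section 2. So does $C$ for those $n$ with $s_n\ge s_*$. To cover the earlier values of $n$, we let $C$ depend also on the first index $n_*$ at which $s_n\ge s_*$. The constants of [9] likewise depend on the sequence, as is noted there before Lemma A.3.

REMARK 1. The proof uses only that $\Psi_k$ has order $\sqrt{2^{kd}\log n/n}$. Theorem 2 therefore also holds with this deterministic quantity as the penalty.

REMARK 2. The factor $s_n^{d/(d+2\alpha)}$ comes from the procedure itself. If $G=[0,1/3]\times[0,1]^{d-1}$, then any union of cells of $\mathcal A_j$ is at Hausdorff distance at least $2^{-j}/3$ from $G$. By (3), the risk has exact order $h_n$ at any member of $\mathcal F_2^*(\alpha)$ with this level set.

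3.3. *Adapting without the vernier.* This subsection is a complement and plays no part in the proof of Theorem 2. If cells of different sizes may be combined, then both $s_n$ and [A2] can be dropped.

Put $u=\log(6n^2)$. For $2^{kd}\le n/\log n$, call a cell $A\in\mathcal A_k$ *significant* if
$$\widehat f(A)>\gamma+\theta_k,\qquad\theta_k=\sqrt{2\gamma\,2^{kd}u/n}+2^{kd}u/n.$$
Let $A^+$ be the closed ball in $\mathbb R^d$ that is concentric with $A$ and has radius $\operatorname{diam}A$. *Retain* a significant cell $A$ unless $A^+$ properly contains the ball of another significant cell. Let $\widetilde G$ be the union of the retained cells. Reporting only minimal significant regions is an idea from multiscale testing; see Dümbgen and Walther [3].

THEOREM 3. *The estimator $\widetilde G$ depends only on the data and $\gamma$, and for every $\alpha>0$,*
$$\sup_{f\in\mathcal F_1^*(\alpha)}\mathbb E[d_\infty(\widetilde G,G)]\lesssim r_n.$$

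The proof is in Appendix C.

**4. Conclusions.** Up to sampling error, the vernier at resolution $j$ has exact order $2^{-j\alpha}$. The criterion (2) is thus comparable to a sum of two powers of the sidelength, and the theorem of Singh, Scott and Nowak follows by balancing them. The sequence $s_n$ is needed only to exceed a constant determined by [B]. Assumption [A2] is used for this selection rule, but Theorem 3 shows that adaptation is possible without it. We have not considered the extensions to $\alpha=0$ and $\gamma=0$ mentioned in the remarks of [9].

## APPENDIX A: PROOF OF THEOREM 1

The three lemmas here apply to every $f\in\mathcal F_1^*(\alpha)$, and the first two are deterministic. Set
$$K=4\sqrt d\,\max(C_3+4,\ 1/\varepsilon_o),\qquad a=\min(C_1,\delta_1),$$
$$\eta_k=\max_{A\in\mathcal A_k}|\widehat f(A)-\bar f(A)|,\qquad\sigma_k=\sqrt{2^{kd}\log n/n}.$$
Call $z\in\mathcal X$ *$t$-deep* if $\rho(z,\partial G)\ge2t$. Part (i) of the first lemma reads [B] as an interior corkscrew condition, in the sense of Jerison and Kenig [4].

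LEMMA A.1. *Let $0<t\le1/K$.*

(i) *Every $x\in\mathcal X$ is within $Kt$ of a $t$-deep point $z$, which can be taken in $G$ if $x\in G$.*

(ii) *Let $A$ be a cell of diameter at most $t$ that contains a $t$-deep point $z$. Then $\bar f(A)\ge\gamma+at^\alpha$ if $z\in G$, and $\bar f(A)\le\gamma-at^\alpha$ otherwise.*

PROOF. (i) If $x$ is $t$-deep, take $z=x$. Otherwise, $x$ is within $2t$ of some $y\in\partial G$. Put $\varepsilon=4\sqrt d\,t\le\varepsilon_o$. By [B], some ball $B(w,\varepsilon)\subseteq G$ has a point within $(C_3+1)\varepsilon$ of $y$. The cube $(1-4t)w+4t\mathcal X$ lies in $\mathcal X$, contains $w$ and has diameter $\varepsilon$, so it lies in this ball. Its side is $4t$, so its center $z$ is a $t$-deep point of $G$. Finally,
$$\|z-x\|\le2\varepsilon+(C_3+1)\varepsilon+2t\le(C_3+4)\varepsilon\le Kt.$$

(ii) Every point of $A$ is at distance at least $t$ from $\partial G$. Being connected, $A$ lies in $G$ or in its complement, so $f-\gamma$ has one sign on $A$. By [A1], $|f-\gamma|\ge\min(\delta_1,C_1t^\alpha)\ge at^\alpha$ on $A$. Now average over $A$. □

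The next lemma is a deterministic form of [9, Lemma A.3]. For related plug-in bounds under sup-norm convergence, see [2].

LEMMA A.2. *For every sample and every $j\ge0$,*
$$d_\infty(\widehat G_j,G)\lesssim2^{-j}+\eta_j^{1/\alpha}.$$

PROOF. Put $t=\sqrt d\,2^{-j}+(\eta_j/a)^{1/\alpha}$. If $t>1/K$, then $d_\infty(\widehat G_j,G)\le\sqrt d\le\sqrt d\,Kt$.

Suppose that $t\le1/K$. The cells of $\mathcal A_j$ have diameter at most $t$, and $\eta_j<at^\alpha$. By Lemma A.1(ii), $\widehat G_j$ and $G$ therefore contain the same $t$-deep points. Hence every point of $\widehat G_j\setminus G$ is within $2t$ of $\partial G$, and so of $G$. Conversely, $G$ is nonempty by [B], and by Lemma A.1(i) each of its points is within $Kt$ of $\widehat G_j$. Thus $d_\infty(\widehat G_j,G)\le Kt$. □

Call $k\ge0$ *admissible* if $2^k\le b(n/\log n)^{1/d}$, that is, if $\sigma_k^2\le b^d$.

LEMMA A.3. *There is an event $\Omega$ of probability at least $1-1/n$ on which $\eta_k\lesssim\sigma_k$ for all admissible $k$.*

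PROOF. We use Bernstein's inequality [1, Theorem 2.10] in the following form. If $n\widehat p$ is binomial with parameters $(n,p)$ and $u>0$, then $|\widehat p-p|\le\sqrt{2pu/n}+u/n$ with probability at least $1-2e^{-u}$.

The admissible partitions have at most $2b^dn/\log n\le3b^dn$ cells in total. Take $u=\log(6b^dn^2)$. By the union bound, with probability at least $1-1/n$,
$$|\widehat f(A)-\bar f(A)|\le\sqrt{2\bar f(A)\,2^{kd}u/n}+2^{kd}u/n\tag{5}$$
for all admissible $k$ and all $A\in\mathcal A_k$. Let $\Omega$ be this event. Since $\bar f(A)\le f_{\max}$ and $u\lesssim\log n$, the right side of (5) is $\lesssim\sigma_k+\sigma_k^2\lesssim\sigma_k$. □

To prove Theorem 1, note that $2^j\le b/r_n$. So $j$ is admissible and $\sigma_j\lesssim r_n^\alpha$. By Lemmas A.2 and A.3, the loss on $\Omega$ is $\lesssim s_nr_n$. The complement of $\Omega$ adds at most $\sqrt d/n\lesssim r_n$ to the risk. □

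## APPENDIX B: PROOF OF THEOREM 2

Put $s_*=6\sqrt d\,K$. We first find the order of the criterion in (2).

LEMMA B.1. *Let $f\in\mathcal F_2^*(\alpha)$ and $s_n\ge s_*$. On $\Omega$, for all $0\le j\le J$,*
$$\widehat{\mathcal V}_{\gamma,j}+\Psi_{j'}\asymp2^{-j\alpha}+\sigma_{j'}.$$

PROOF. By the definition of $j'$,
$$s_n2^{j-1}<2^{j'}\le s_n2^j.\tag{6}$$
Together with (1), this shows that $j'$ is admissible. Hence $\eta_{j'}\lesssim\sigma_{j'}\lesssim1$.

*The penalty.* Admissibility gives $\log(16n\,2^{j'(d+1)})\asymp\log n$, so $v_{j'}\asymp\sigma_{j'}^2\lesssim1$. The numbers $\widehat f(A)$, $A\in\mathcal A_{j'}$, have average $1$. Their maximum therefore lies between $1$ and $f_{\max}+\eta_{j'}\lesssim1$. Thus
$$\Psi_{j'}\asymp\sigma_{j'}.\tag{7}$$

*The vernier from above.* We have $|f(x)-\gamma|\le\max(C_2,f_{\max}\delta_2^{-\alpha})\|x-x_0\|^\alpha$ on all of $\mathcal X$. This follows from [A2] inside $B(x_0,\delta_2)$, and from $|f-\gamma|\le f_{\max}$ outside it. Using the cell of $\mathcal A_j$ that contains $x_0$, we get
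$$\widehat{\mathcal V}_{\gamma,j}\lesssim2^{-j\alpha}+\eta_{j'}\lesssim2^{-j\alpha}+\sigma_{j'}.\tag{8}$$

*The vernier from below.* Let $A\in\mathcal A_j$ attain the minimum in $\widehat{\mathcal V}_{\gamma,j}$, and put $t=2^{-j}/(3K)$. Lemma A.1(i) gives a $t$-deep point $z$ within $2^{-j}/3$ of the center of $A$, so $z\in A$. Let $A'\subseteq A$ be the cell of $\mathcal A_{j'}$ that contains $z$. By (6), its diameter is at most $2\sqrt d\,2^{-j}/s_n\le t$. Lemma A.1(ii) now gives
$$2^{-j\alpha}\asymp at^\alpha\le|\bar f(A')-\gamma|\le\widehat{\mathcal V}_{\gamma,j}+\eta_{j'}\lesssim\widehat{\mathcal V}_{\gamma,j}+\sigma_{j'}.\tag{9}$$

By (8) and (9), $\widehat{\mathcal V}_{\gamma,j}+\sigma_{j'}\asymp2^{-j\alpha}+\sigma_{j'}$. The lemma follows from (7). □

We now prove the theorem. Suppose that $s_n\ge s_*$ and that $\Omega$ occurs. Put $w_j=2^{-j}/h_n$. Since $h_n^{d+2\alpha}=s_n^d\log n/n$, (6) gives $\sigma_{j'}\asymp h_n^\alpha w_j^{-d/2}$. Lemma B.1 then reads
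$$\widehat{\mathcal V}_{\gamma,j}+\Psi_{j'}\asymp h_n^\alpha\big(w_j^\alpha+w_j^{-d/2}\big),\qquad0\le j\le J.\tag{10}$$

By (1), $\tau_n\le b$. As $h_n=\tau_n^{d/(d+2\alpha)}$, it follows that $2^{-J}\lesssim\tau_n\lesssim h_n\lesssim1$. So some $j\in\{0,\ldots,J\}$ has $w_j\asymp1$. Comparing the minimizer $\widehat j$ with this $j$ in (10) yields
$$w_{\widehat j}^{\,\alpha}+w_{\widehat j}^{-d/2}\lesssim1.$$
Hence $w_{\widehat j}\asymp1$, which is (3).

Next, $\widehat j\le\widehat j'$, so $\widehat j$ is admissible and $\eta_{\widehat j}\lesssim\sigma_{\widehat j}\le\sigma_{\widehat j'}\asymp h_n^\alpha$. Lemma A.2 holds for all resolutions at once, so it applies to $\widehat j$. It gives $d_\infty(\widehat G,G)\lesssim h_n$ on $\Omega$. Therefore
$$\mathbb E[d_\infty(\widehat G,G)]\lesssim h_n+\sqrt d/n\lesssim h_n.$$
This proves (4) for $n\ge n_*$. For $n<n_*$, the loss is at most $\sqrt d\le\sqrt d\,n_*/n\lesssim n_*h_n$. □

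## APPENDIX C: PROOF OF THEOREM 3

Work on the event $\Omega$ of Lemma A.3, with $b=1$. A cell disjoint from $G$ has $\bar f(A)\le\gamma$, so by (5) it is not significant. Thus every significant cell meets $G$.

Choose $k$ with $r_n\le2^{-k}<2r_n$. It is admissible, and $\eta_k+\theta_k\lesssim\sigma_k\le r_n^\alpha$. Hence
$$t:=\sqrt d\,2^{-k}+\big((\eta_k+\theta_k)/a\big)^{1/\alpha}\lesssim r_n.$$
If $t>1/K$, the loss is at most $\sqrt d\,Kt\lesssim r_n$. Suppose then that $t\le1/K$.

By Lemma A.1(i), each $x\in G$ is within $Kt$ of a $t$-deep point of $G$. Let $A_x\in\mathcal A_k$ contain that point. Since $at^\alpha>\eta_k+\theta_k$, Lemma A.1(ii) shows that $A_x$ is significant. Every point of $A_x^+$ is within $R=(K+2)t$ of $x$.

Among the significant cells whose balls lie in $A_x^+$, any one of least diameter is retained. So $\rho(x,\widetilde G)\le R$ for every $x\in G$.

Conversely, let $A$ be retained and pick $x\in A\cap G$. The ball $A^+$ contains all points within $\frac12\operatorname{diam}A$ of $x$. If $\operatorname{diam}A\ge2R$, it would properly contain $A_x^+$, and $A$ would not be retained. So every point of $A$ is within $2R$ of $G$.

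Thus $d_\infty(\widetilde G,G)\lesssim r_n$ on $\Omega$. The complement of $\Omega$ adds at most $\sqrt d/n\lesssim r_n$ to the risk. □
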